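# Length and width of higher-order rogue waves: complex modified Korteweg-de Vries equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-order limit shape of the fundamental rogue waves of the complex modified Korteweg-de Vries (mKdV) equation, on every plane wave with nonzero wave number. After $x$ and $t$ are divided by $n+\frac12$, the upper envelope of the $n$th-order wave converges at every point except the origin, including all transition points. The limit is the sum of the imaginary parts of at most three branch points, which are fixed by a uniquely solvable problem of potential theory. This gives the asymptotic length and width of the contour lines, with explicit algebraic formulas at low heights. We also prove, uniformly in $n$, that a large height $h$ is reached only for $|x|\lesssim n/h^2$ and $|t|\lesssim n/h^4$, and that both exponents are sharp. In contrast with the nonlinear Schrödinger (NLS) equation, there is always a zone in which the oscillations of the modulus survive the limit.

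**PACS number(s):** 05.45.Yv, 02.30.Ik, 42.65.Tg

## 1. Introduction

Rogue waves are large excitations localized in both space and time. Their standard models are the Peregrine solution of the NLS equation and its higher-order analogues. Such solutions also exist for the complex mKdV equation
$$q_t+q_{xxx}+6|q|^2q_x=0,\tag{1}$$
which has been used as a model of few-cycle optical pulses.

Higher-order rogue waves of (1) were constructed by Zhaqilao [1] and by He, Wang, Li, Porsezian and Erdélyi [2]. The latter authors described the patterns up to order six. They also used contour lines to compute the length and width of the first-order wave (see also [3]), and posed the corresponding problem for higher orders.

Much has since been learned about the NLS equation. The height of its fundamental wave was computed in [4], and its patterns with large internal parameters were explained by Yang and Yang [5]. Bilman, Ling and Miller [6] found the large-order limit near the central peak. Bilman and Miller [7] treated the far field, where $x$ and $t$ are proportional to the order, in three regions separated by transition curves. For (1), Weng, Zhang and Yan [8] obtained a near-field limit. Such a limit describes a shrinking neighbourhood of the peak, so it cannot determine the contour at a fixed height. To our knowledge, the far field of (1) has not been determined.

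Length and width are extremal quantities, and a single narrow peak on a transition curve could change them. We therefore use an argument, based on subharmonic functions, that covers all regions and their boundaries together.

Several ingredients come from earlier work. The normalization of the Darboux transformation (DT) and the differential equation in the spectral parameter follow [6,7,9]. The relation between WKB limits and harmonic maps to trees is developed in [10]. Our limiting problem is a segregation problem of the type studied in [11]. The maximal amplitude of finite-gap solutions is due to Bertola and Tovbis [12] and Wright [13].

Section 2 sets up the DT and proves a bound valid for all orders. Section 3 establishes the limit shape. Section 4 derives the length and width, and Section 5 compares the results with earlier work. Two lemmas are proved in the appendices.

## 2. The Darboux Transformation

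Let $\sigma_j$ be the Pauli matrices and $Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}$. The Lax pair of (1) is $\psi_x=U\psi$, $\psi_t=V\psi$, where
$$U=-i\lambda\sigma_3+Q,\qquad V=-4i\lambda^3\sigma_3+4\lambda^2Q+2i\lambda\sigma_3(Q_x-Q^2)+[Q_x,Q]-Q_{xx}+2Q^3 .$$
Fix real $a\ne0$ and $c>0$, and take the seed $q^{[0]}=ce^{i\rho}$ with $\rho=ax+(a^3-6ac^2)t$. Put
$$\lambda_0=-\frac a2+ic,\quad \kappa^2=(\lambda-\lambda_0)(\lambda-\bar\lambda_0),\quad s=\frac{\lambda-\lambda_0}{\kappa},\quad \theta=\lambda x+4\lambda^3t,\quad m=n+\frac12 .$$
Here $\kappa\sim\lambda$ at infinity, with a cut along $[\bar\lambda_0,\lambda_0]$. Let $e_1,e_2$ be the standard basis of $\mathbb C^2$ and $e_0=e_1+e_2$. A prime denotes $\partial_\lambda$, and $[\,\cdot\,]_+$ denotes the polynomial part at $\lambda=\infty$. Constants may depend on $a$ and $c$.

### 2.1 One-fold Darboux transformation

Let $\Phi_j$ be the fundamental solution of the Lax pair of $q^{[j]}$ that equals $I$ at $x=t=0$. It is entire in $\lambda$, has determinant one, and is unitary for real $\lambda$. For the seed,
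$$\Phi_0=e^{i\rho\sigma_3/2}s^{\sigma_1/2}e^{-i\kappa(x+\omega t)\sigma_3}s^{-\sigma_1/2},\qquad \omega=4\lambda^2-2a\lambda+a^2-2c^2 .$$
Let $P_j$ be the orthogonal projection onto $\Phi_j(\lambda_0)e_0$. The DT at $\lambda_0$ is
$$X_j=(\lambda-\bar\lambda_0)I-2icP_j,\qquad q^{[j+1]}=q^{[j]}+4c(P_j)_{12}.$$
In particular $|q^{[n]}|\le 2mc$. At the origin $X_j=\kappa s^{\sigma_1}$, so $\Phi_{j+1}=\kappa^{-1}X_j\Phi_js^{-\sigma_1}$.

### 2.2 n-fold Darboux transformation

The product $T_n=X_{n-1}\cdots X_0$ satisfies $T_n\Phi_0e_0=(\lambda-\lambda_0)^n\Phi_ne_0$. This is the kernel condition of the degenerate DT of [2] with all internal parameters zero. Thus $q^{[n]}$ is the fundamental rogue wave of order $n$.

Since $\kappa(x+\omega t)=\theta+\rho/2+O(1/\lambda)$, we have
$$\Psi:=\Phi_ns^{m\sigma_1}=\kappa^{-n}T_n\Phi_0s^{\sigma_1/2}=Ge^{-i\theta\sigma_3},\qquad G=I+G_1/\lambda+\cdots,$$
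where $\|G_1\|=O(m+|x|+|t|)$. Set $\Pi=\Psi\sigma_3\Psi^{-1}$ and $M=\Psi'\Psi^{-1}$. Then
$$\Pi=\sigma_3+iQ/\lambda+\cdots,\quad U=-i[\lambda\Pi]_+,\quad V=-4i[\lambda^3\Pi]_+,\quad \Pi_x=[U,\Pi],\quad \Pi_t=[V,\Pi].\tag{2}$$
The two expressions for $\Psi$ give
$$M=\Phi_n'\Phi_n^{-1}+icm\kappa^{-2}\Phi_n\sigma_1\Phi_n^{-1}=G'G^{-1}-i\theta'\Pi .$$
Hence $i\kappa^2M$ is a traceless polynomial, Hermitian for real $\lambda$, and
$$i\kappa^2M=[\kappa^2\theta'\Pi]_+-iG_1,\qquad -\det(i\kappa^2M)\big|_{\lambda_0}=c^2m^2 .\tag{3}$$

We need two lemmas. The index of a sequence is usually suppressed.

**Lemma 1.** *Let $\Psi$ be a sequence of holomorphic matrices of determinant one on a domain, and let $N\to\infty$. Suppose that, locally uniformly,*
$$N^{-1}\Psi'\Psi^{-1}\to M_\infty,\qquad N^{-1}\log|\Psi e_j|\to b_j\quad(j=0,1,2),$$
*where $y^2:=\det M_\infty\not\equiv0$. Put $u=\max_j b_j$.*

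*(a) The $b_j$ are subharmonic, $b_j+b_l\ge0$ for $j\ne l$, and at every point at least two of them equal $u$. Near a point where $y\ne0$, one of them equals $u$ identically.*

*(b) Suppose that $b_j+b_l=0$ on an open set $\mathcal O$, with $j\ne l$. Then the traceless involutions with eigenvectors $\Psi e_j,\Psi e_l$ are locally bounded in $\mathcal O$. Locally in $\mathcal O$, both $y$ and $M_\infty/y$ are holomorphic. Near a point where $y\ne0$, we have $b_j=\operatorname{Im}g$ with $g'=\pm y$.*

**Proof.** The first sentence of (a) follows from holomorphy, $\det\Psi=1$ and $e_0=e_1+e_2$.

Near a point where $y\neq0$ we use the standard WKB representation
$$\Psi=We^{-iNg_N\sigma_3}J,$$
where $W^{\pm1}$ are bounded, $J$ is independent of $\lambda$, and $g_N\to g$ with $g'=y$. It is obtained by diagonalizing the coefficient matrix, which leaves a bounded remainder. One then solves the Volterra equations from opposite vertices of a small rhombus in the $g$-plane, along paths on which $\operatorname{Im}g_N$ is monotone.

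Passing to a subsequence, we get
$$b_j=\max(\operatorname{Im}g+\alpha_j,\,-\operatorname{Im}g+\beta_j),\qquad \alpha_j,\beta_j\in[-\infty,\infty).$$
Since $e_0=e_1+e_2$, the largest $\alpha_j$ occurs at least twice, and so does the largest $\beta_j$. Some index realizes both, which proves (a).

In (b), $b_j=-b_l$ is harmonic. Thus one term of the maximum strictly dominates for $j$, and the other term dominates for $l$. The directions of $\Psi e_j$ and $\Psi e_l$ approach those of the two columns of $W$, so the involutions are bounded. The maximum principle extends this bound across the zeros of $y$. Any limit $\Pi_\infty$ of the involutions commutes with $M_\infty$. Hence $M_\infty=\frac12\operatorname{tr}(M_\infty\Pi_\infty)\Pi_\infty$, which completes the proof. $\square$

Let $\Lambda=\Lambda(n,x,t)$ be the least number $\ge2|\lambda_0|$ such that $\|\Pi-\sigma_3\|\le\frac12$ for $|\lambda|\ge\Lambda$. By (2), $|q^{[n]}|\le\Lambda/2$.

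**Lemma 2.** *Let $r\ge\Lambda$, $\zeta=\lambda/r$ and $N=|x|r+|t|r^3$, and suppose that $m=O(Nr)$. Then $\kappa^2M/(Nr)$ has bounded coefficients as a polynomial in $\zeta$. For $|\zeta|\ge2$,*
$$\log|\Psi e_1|=\operatorname{Im}(\theta+f)+O(1),\qquad \log|\Psi e_2|=-\operatorname{Im}(\theta+f)+O(1),\tag{4}$$
*where $f$ is holomorphic and $f=O(N/|\zeta|)$.*

**Proof.** The first claim follows from (3) and Cauchy's estimates. For the second, note that
$$G_{11}G_{22}=\frac{1+\Pi_{11}}2,\qquad \frac{G_{21}}{G_{11}}=\frac{\Pi_{21}}{1+\Pi_{11}},\qquad \frac{G_{12}}{G_{22}}=-\frac{\Pi_{12}}{1+\Pi_{11}} .$$
So (4) holds with $f=i\log G_{11}$. The function $(\log G_{11})'=i\theta'+M_{11}+M_{12}G_{21}/G_{11}$ is $O(N/r)$ on $|\zeta|=2$ and vanishes to second order at infinity. Integration from infinity gives the bound on $f$. $\square$

**Theorem 1.** *(a) There is a constant $C_0$ such that, for all $n,x,t$,*
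$$|q^{[n]}|\ge C_0\quad\Longrightarrow\quad |x|\,|q^{[n]}|^2+|t|\,|q^{[n]}|^4\le C_0m .$$
*(b) $\Lambda$ is bounded along every sequence with $|x|+|t|\to\infty$ and $m=O(|x|+|t|)$.*

**Proof.** Put $N=|x|\Lambda+|t|\Lambda^3$. If either statement fails, there is a sequence with
$$\Lambda\to\infty,\qquad N\to\infty,\qquad m/(N\Lambda)\to0 .$$
For (a) this uses $|q^{[n]}|\le\min(\Lambda/2,\,2mc)$.

Apply Lemma 2 with $r=\Lambda$. In the $\zeta$-plane the cut shrinks to $0$. The functions $N^{-1}\log|\Psi e_j|$ are locally uniformly Lipschitz away from $0$ and tend to zero on the real axis. Along a subsequence, Lemma 1 therefore applies on $\mathbb C\setminus\{0\}$. The matrix $M_\infty$ is rational, and its leading term is a nonzero multiple of $\sigma_3$.

On compact subsets of $\mathbb C\setminus\{0\}$ we have $\log\|s^{\pm m\sigma_1}\|=O(m/\Lambda)=o(N)$. We may thus replace $\Psi$ by the entire matrix $\Phi_n$ in the definition of $b_j$. Since $\|\Phi_n^{-1}\|=\|\Phi_n\|$, the maximum principle shows that the $b_j$ are bounded near $0$. By (4), the nonnegative subharmonic function $b_1+b_2$ tends to zero at infinity. It therefore vanishes.

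By Lemma 1(b), a subsequence of $\Pi$ converges locally uniformly on the sphere minus $\{0\}$. The squares of the entries of the limit are rational, and the limit is unitary on the real axis. Its singularity at $0$ is thus removable, so the limit is the constant $\sigma_3$. But the minimality of $\Lambda$ gives $\max_{|\zeta|=1}\|\Pi-\sigma_3\|=\frac12$, a contradiction. $\square$

## 3. Higher-order rogue waves

Since $s^2=(\lambda-\lambda_0)/(\lambda-\bar\lambda_0)$, the disc $|s|<1$ covers the upper $\lambda$-half-plane twice. The point $s=0$ lies over $\lambda_0$, and $s=\pm1$ lie over $\infty$. Because $m$ is a half-integer, $\Psi$ is defined on the punctured disc up to sign, and
$$\Psi(-s)=\pm i\Psi(s)\sigma_1.\tag{5}$$

Let $z=(\chi,\tau)\ne0$, $\nu\ge0$ and $\vartheta=\chi\lambda+4\tau\lambda^3$. We seek continuous functions $w_0,w_1,w_2\ge0$ on the closed disc minus $\{0,\pm1\}$ that vanish on the circle. Writing $u=w_0+w_1+w_2$, we require:

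- **(S1)** $w_jw_l=0$ for $j\ne l$, and each $b_j=u-2w_j$ is subharmonic in $0<|s|<1$.
- **(S2)** $w_0+\nu\log|s|$, $w_1$ and $w_2$ are bounded near $s=0$.
- **(S3)** As $s\to\pm1$, we have $w_0\to0$ and $w_2-w_1\mp\operatorname{Im}\vartheta\to0$.

Each $w_j$ is half the sum of the other two $b$'s, so it is subharmonic. Where $w_j>0$ it also equals $-b_j$, so it is harmonic there.

**Theorem 2.** *Problem (S1)–(S3) has exactly one solution. If $N\to\infty$ and $(x,t,m)/N\to(\chi,\tau,\nu)$, then*
$$N^{-1}\log|\Psi e_j|\to b_j,\qquad -\det(i\kappa^2M/N)\to p .$$
*Here $p$ is a real polynomial of degree at most eight, nonnegative on $\mathbb R$, with at least one real zero. Writing $p=\kappa^4y^2$, we have*
$$y=\vartheta'+O(\lambda^{-2}),\qquad p(\lambda_0)=\nu^2c^2,\qquad u=\Big|\operatorname{Im}\int_\xi^\lambda y\,d\lambda\Big|\tag{6}$$
*for any real $\xi$ and any path in the upper half-plane avoiding $\lambda_0$. The $w_j$ and $p$ depend continuously on $(\chi,\tau,\nu)$.*

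**Proof.** *Uniqueness.* For two solutions put $d=\sum|w_j-\tilde w_j|$. Near a point where $w_j>\tilde w_j$, we have $d=\tilde b_j-b_j$ with $b_j$ harmonic. The same holds with the two solutions exchanged. So $d$ is subharmonic. It is bounded near $0$ and has zero boundary values, hence $d=0$.

*Existence and convergence.* By Theorem 1(b), Lemma 2 applies with a fixed $r$. Along a subsequence, $\kappa^2M/N$ converges, $\Pi$ converges near infinity, and the functions $N^{-1}\log|\Psi e_j|$ converge to limits $b_j$ that vanish on the circle. The limits of $M/N$ and $\Pi$ commute, so (3) gives the first two relations in (6).

Put $u=\max b_j$. By Lemma 1(a),
$$\Delta:=b_0+b_1+b_2-u=\min_{j\ne l}(b_j+b_l)\ge0 .$$
Away from the finitely many zeros of $y$, $\Delta$ is locally the sum of two of the $b_j$. Being continuous, it is subharmonic in the punctured disc. By (4) and (5), it tends to zero at $s=\pm1$.

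The maximum principle bounds $N^{-1}\log\|\Phi_n^{\pm1}\|$ near $\lambda_0$. As $\Psi=\Phi_ns^{m\sigma_1}$, both $b_0-\nu\log|s|$ and $u+\nu\log|s|$ are bounded near $0$. So $\Delta$ is bounded, and therefore $\Delta=0$.

At each point the three $b_j$ are thus $u,u,-u$ in some order. The functions $w_j=(u-b_j)/2$ satisfy (S1)–(S3). By Lemma 1, locally $u=|\operatorname{Im}g|$ with $g'=y$. Continuation from the real axis, where $u=0$, gives the last relation in (6). In particular $u$ determines $p$. Uniqueness now gives convergence of the whole sequence, and a diagonal argument gives continuity in the parameters.

*The real zero.* Suppose that $p$ has none. By (6), $u>0$ in a connected collar inside the upper semicircle, so $b_1$ has constant sign there. By (4) and (5), the derivative of $b_1$ with respect to $\operatorname{Im}\lambda$ on the semicircle is $\pm\vartheta'+O(\lambda^{-2})$ near $s=\pm1$. Since $\vartheta'$ is even, $b_1$ has opposite signs at the two ends. This is a contradiction. $\square$

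From now on $\nu=1$ unless stated otherwise. By (5), $w_0$ and $w_1+w_2$ are single-valued functions of $\lambda$. Let
$$D=\{\lambda:\ w_0>0\}\cup\{\lambda_0\}.$$
This set is bounded by (4), and it is connected by the maximum principle. Let $E_1,\dots,E_k$ be the nonreal zeros of $p$ on $\partial D$, repeated according to multiplicity. Since $p$ has a real zero, $k\le3$. Define
$$\boxed{H(z)=\sum_{j=1}^k\operatorname{Im}E_j,}\qquad R=\prod_{j=1}^k(\lambda-E_j)(\lambda-\bar E_j).\tag{7}$$
Exchanging $w_1$ and $w_2$ shows that $p$, $D$ and $H$ are unchanged under $z\mapsto-z$. Since $u(E_j)=0$, the $E_j$ satisfy the Boutroux conditions $\operatorname{Im}\int_\xi^{E_j}y\,d\lambda=0$.

Let $\mathcal I_R$ be the compact set of traceless polynomial matrices $L=\lambda^k\sigma_3+\cdots$ that are Hermitian on $\mathbb R$ and satisfy $L^2=RI$. Substituting $\Pi=L/\sqrt R$ in (2) defines a function $q(L)$ and the $x$- and $t$-flows on $\mathcal I_R$.

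Suppose that $n\to\infty$ and $(x,t)/m\to z$, and let $S$ be a subsequential limit of $i\kappa^2M/m$. We have $b_1+b_2=0$ outside $\bar D$, and $b_0+b_1=0$ in $D$. By Lemma 1(b), a zero of $p$ in the upper half-plane off $\partial D$ has even order $2j$, and $S$ vanishes there to order $j$. The same holds at real zeros, because $\|S\|^2=p$ on $\mathbb R$. Consequently there is a real polynomial $C$ with
$$p=C^2R,\qquad S=CL,\qquad \Pi\to L/\sqrt R,\qquad L\in\mathcal I_R .\tag{8}$$
In particular, every simple zero of $p$ in the upper half-plane is one of the $E_j$.

When there is only one pair of branch points, it can be found explicitly. Suppose that $\kappa^2y/\sqrt{R_1}$ is a real polynomial, where $R_1=(\lambda-A)^2+B^2$ and $B>0$. By (6), the residue of $y/\sqrt{R_1}$ at $\lambda_0$ is $-i/(2R_0)$, where $R_0$ is one of the two values of
$$R_0=\sqrt{(\lambda_0-A)^2+B^2}.$$
Compare the coefficients of $(\lambda-A)^{-1}$ and $(\lambda-A)^{-2}$ at infinity in $y/\sqrt{R_1}=\vartheta'/\sqrt{R_1}+O(\lambda^{-3})$. This gives
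$$12\tau AB^2=-\operatorname{Im}\frac{\lambda_0-A}{R_0},\qquad \chi=6(B^2-2A^2)\tau+\operatorname{Im}\frac1{R_0}.\tag{9}$$
Here $A\ne0$, since otherwise $\lambda_0^2$ would be real, contrary to $ac\ne0$. Thus (9) determines $z$ up to sign. We write $z=\pm Z(A+iB)$.

Call $z$ *regular* if one of the following holds:

- $k\le1$;
- $k=2$ and $R$ has simple zeros;
- $k=3$, $R$ has simple zeros, and $\sum\operatorname{Re}E_j\ne0$.

The next two lemmas are proved in Appendices A and B.

**Lemma 3.** *On $\mathcal I_R$ we have $|q|\le H(z)$, with equality everywhere if $k\le1$. If $z$ is regular, equality is attained on every nonempty closed subset invariant under the $x$- and $t$-flows. If $k\geq 2$ and $R$ has simple zeros, every point of equality is a strict local maximum of $|q|$ along the $x$-flow.*

**Lemma 4.** *Every $z\ne0$ is a limit of regular points $z'$ with $k(z')\ge k(z)$ and $\liminf H(z')\ge H(z)$.*

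**Theorem 3 (limit shape).** *Let $z\ne0$. Every sequence with $(x_n,t_n)/m\to z$ satisfies*
$$\limsup_{n\to\infty}|q^{[n]}(x_n,t_n)|\le H(z),$$
*and some such sequence satisfies $|q^{[n]}(x_n,t_n)|\to H(z)$. If $k\le1$, every such sequence does. The function $H$ is upper semicontinuous.*

**Proof.** The upper bound and the case $k\le1$ follow from (8) and Lemma 3.

Fix an infinite set $\mathcal N$ of orders. Let $\mathcal L(z)\subset\mathcal I_R$ consist of all limits (8) obtained with $n\in\mathcal N$. This set is nonempty, and it is closed by a diagonal argument. It is invariant under both flows, because bounded shifts of $(x_n,t_n)$ do not change $z$ and equations (2) pass to the limit.

Put $H_{\mathcal N}(z)=\max_{\mathcal L(z)}|q|$. Another diagonal argument shows that $H_{\mathcal N}$ is upper semicontinuous. By Lemma 3, $H_{\mathcal N}\le H$, with equality at regular points. Lemma 4 then gives $H_{\mathcal N}=H$ everywhere.

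Since $\mathcal N$ is arbitrary, for each $\varepsilon>0$ and all large $n$ there is a point with $|(x,t)/m-z|<\varepsilon$ and $|q^{[n]}|>H(z)-\varepsilon$. This yields the required sequence. $\square$

## 4. Results and discussion

We describe $H$ near infinity and near the origin, and then turn to the contour lines.

*The outer zone.* Far from the centre, (9) gives the whole answer.

**Theorem 4.** *There is a disc $\mathcal U$ centred at $\lambda_0$ such that the points $\pm Z(E)$, $E\in\mathcal U\setminus\{\lambda_0\}$, fill a neighbourhood of infinity. At these points $k=1$ and $H=\operatorname{Im}E$. Moreover, $|q^{[n]}|\to c$ as $(|x|+|t|)/m\to\infty$, uniformly in $n$.*

**Proof.** For $\nu=0$, the solution of (S1)–(S3) is
$$w_0=0,\qquad w_2-w_1=\operatorname{Im}[\kappa(\chi+\omega\tau)].$$
Since $\operatorname{Im}\omega(\lambda_0)=-6ac\ne0$, the corresponding $p$ has a simple zero at $\lambda_0$. The derivation of (8) applies with $N=|x|+|t|$ and $R=\kappa^2$. As $|q|=c$ on $\mathcal I_{\kappa^2}$, the last assertion follows.

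The solution for $(z,1)$ is $|z|$ times the solution for $(z/|z|,1/|z|)$. Consider the latter as $|z|\to\infty$, and fix a small circle about $\lambda_0$. By continuity, $p$ has exactly one zero $E(z)$ inside the circle, and $E(z)\to\lambda_0$. Near the circle, $w_0\to0$ while $|y|$ stays bounded below.

If $w_0$ were positive at a point of the circle, we could follow the gradient of $u$ for a fixed distance. By (6), this path would stay in $D$ and increase $w_0$ by a fixed amount, which is impossible. So the connected set $D$ lies inside the circle, and $k=1$.

By (9), the continuous map $z\mapsto E(z)$ is locally injective for large $|z|$, hence open. It omits $\lambda_0$, because $p(\lambda_0)\ne0$. Choose $\mathcal U$ disjoint from the image of a large circle. The image of the exterior of that circle is then nonempty, open and closed in $\mathcal U\setminus\{\lambda_0\}$, so it covers this punctured disc. $\square$

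*An oscillatory zone.* For the NLS rogue waves, the modulus has a non-oscillating leading term in each of the three regions of [7]. Equation (1) behaves differently for every $a\ne0$.

**Theorem 5.** *For small $\varepsilon>0$ there is a point $z_\varepsilon$ with $k=2$ and*
$$\chi=\varepsilon^2,\qquad \tau\sim\frac{\varepsilon^4}{16c},\qquad H(z_\varepsilon)\sim\frac{\sqrt{8c}}{\varepsilon}\qquad(\varepsilon\to0).$$
*These points lie in the closure of an open set on which $k\ge2$ and $R$ has simple zeros. On that set, along any sequence attaining $H$, every subsequential limit of $|q^{[n]}(x_n+x,t_n)|$ is nonconstant in $x$.*

**Proof.** Put $\chi=\varepsilon^2$, $\tau=\mu\varepsilon^4$, $\lambda=\zeta/\varepsilon$ and $\varphi=\operatorname{Im}\vartheta+\log|s|$. For $\zeta=\zeta_1+i\zeta_2\neq0$, the function $\varphi/\varepsilon$ extends smoothly to $\varepsilon=0$, with value
$$\operatorname{Im}\Big(\zeta+4\mu\zeta^3+\frac c\zeta\Big)=\zeta_2\Big(1+4\mu(3\zeta_1^2-\zeta_2^2)-\frac{c}{|\zeta|^2}\Big).$$
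For $\mu=1/(16c)$ this function has a nondegenerate saddle at $\zeta=i\sqrt{2c}$. The critical value is zero and has nonzero $\mu$-derivative. On the horizontal line through the saddle, the saddle is the unique minimum and is nondegenerate.

By the implicit function theorem, there is $\mu(\varepsilon)\to1/(16c)$ for which $\varphi$ has a saddle $E\sim i\sqrt{2c}/\varepsilon$ with $\varphi(E)=0$, and $\varphi\ge0$ on the line $\operatorname{Im}\lambda=\operatorname{Im}E$.

Let $D_*$ be the set where $\varphi<0$ in the strip $0<\operatorname{Im}\lambda<\operatorname{Im}E$. It is bounded, and by the minimum principle each of its components contains $\lambda_0$. So it is connected. Its boundary contains $E$. Its boundary also contains a real interval, because the normal derivative
$$y=\chi+12\tau\lambda^2-c/\kappa^2$$
of $\varphi$ is negative at $\lambda=-a/2$.

An arc in $D_*$ from $\lambda_0$ to that interval lifts to a crosscut of the disc separating $s=1$ from $s=-1$. Over $D_*$ put $(w_0,w_1,w_2)=(-\varphi,0,0)$. Elsewhere put $w_0=0$, $w_1w_2=0$, and $w_2-w_1=\pm\varphi$ on the side of $s=\pm1$.

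Each $b_j$ is subharmonic off $\partial D_*$. At a point of $\partial D_*$ it touches one of the harmonic functions $\pm\varphi$ from above. Hence (S1)–(S3) hold, and uniqueness gives $D=D_*$ and $p=\kappa^4y^2$.

The quartic $\kappa^2y$ has the zeros $E,\bar E$ and two real zeros. Thus $k=2$ and $H=2\operatorname{Im}E$. By Lemma 4, $z_\varepsilon$ is a limit of points at which $p$ has at least two simple zeros in the upper half-plane. This is an open condition, and it forces $R$ to have simple zeros. The last claim follows from Lemma 3. $\square$

*Length and width.* For $h>c$, let
$$\Omega_n(h)=\{(x,t):|q^{[n]}|\ge h\},\qquad \Omega(h)=\{z:H(z)\ge h\}\cup\{0\}.$$
As in [2], the length direction is the line $x=vt$, where $v=6c^2-3a^2$. Writing osc for the maximum minus the minimum, define
$$d_L=\sqrt{1+v^2}\ \operatorname*{osc}_{\Omega_n(h)}t,\qquad d_W=\frac1{\sqrt{1+v^2}}\operatorname*{osc}_{\Omega_n(h)}(x-vt).$$
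For $n=1$ and $h^2=c^2+1$, $d_L$ is the length computed in [2]. The width in [2] is measured between the two valleys of the first-order wave. Here it is measured across the contour itself.

**Theorem 6.** *(a) For all $h>c$ outside a countable set, $\Omega_n(h)/m\to\Omega(h)$ in the Hausdorff metric, and*
$$\frac{d_L}{2n+1}\to\ell_L(h):=\sqrt{1+v^2}\,\max_{\Omega(h)}|\tau|,\qquad \frac{d_W}{2n+1}\to\ell_W(h):=\frac{\max_{\Omega(h)}|\chi-v\tau|}{\sqrt{1+v^2}} .\tag{10}$$
*Both limits are finite and positive.*

*(b) There is $h_0>c$ such that (10) holds for every $h\in(c,h_0)$. For these $h$, the maxima may be taken over the algebraic arc (9) with $B=h$ and $A+ih\in\mathcal U$. As $d=h^2-c^2\downarrow0$,*
$$\ell_L\sim\frac{\sqrt{1+v^2}}{6|a|c\sqrt d},\qquad \ell_W\sim\frac1{\sqrt{8d(1+v^2)}} .$$

*(c) As $h\to\infty$, $\ell_L\asymp h^{-4}$ and $\ell_W\asymp h^{-2}$. In particular, the exponents in Theorem 1(a) are sharp.*

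**Proof.** (a) By Theorem 4, the sets $\Omega_n(h)/m$ are uniformly bounded. By Theorem 3, all their limit points lie in the compact set $\Omega(h)$. Conversely, every point in the closure of $\{H>h\}$ is a limit of points of $\Omega_n(h)/m$. By Theorem 5, this closure contains $0$.

If the closure differs from $\Omega(h)$, then $h$ is the maximum of $H$ on some disc with rational centre and radius. There are only countably many such $h$. This proves the convergence, and (10) follows from $H(-z)=H(z)$. Positivity follows from Theorem 5.

(b) Put $b=A+a/2$, so that $R_0^2=d+b^2-2ibc$. For $E=A+ih\in\mathcal U$ we have $|R_0|^2\asymp|E-\lambda_0|$. Hence (9) gives
$$6ac\,\tau+i(\chi-v\tau)=\frac1{R_0}+O(|R_0|).\tag{11}$$
As $d\downarrow0$, the maxima over $b$ of $|\operatorname{Re}R_0^{-1}|$ and $|\operatorname{Im}R_0^{-1}|$ are asymptotic to $d^{-1/2}$ and $(8d)^{-1/2}$, respectively.

Both tend to infinity, so for $h$ near $c$ the extremal points of $\Omega(h)$ lie in the outer zone. There $H$ is a continuous open map. The extremal points therefore satisfy $H=h$ and are limits of points with $H>h$. The two inclusions in the proof of (a) now give (10).

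(c) Theorems 1 and 3 give $|\chi|H^2+|\tau|H^4\le C_0$ wherever $H>C_0$. The points $z_\varepsilon$ of Theorem 5 give matching lower bounds. $\square$

Setting $d=0$ in (11) shows that the limiting contour at the background height has the asymptotes $\chi=(v\pm6ac)\tau$. For $c=1$ these are the two lines found for the first-order wave in [2].

## 5. Conclusions

We have found the limiting envelope of the fundamental rogue waves of the complex mKdV equation. It answers, to leading order in $n$, the length and width problem of [2] for the fundamental pattern. The results compare with earlier work as follows.

- The formulas of [2] concern $n=1$. Theorem 1 confines the high contours for every order, and Theorem 6 gives the exact growth rates of the length and width.
- The limit in [8] describes the central peak. Theorem 3 describes the wave on the scale of its full extent.
- Theorem 3 holds on transition curves and at their singular points, as well as inside the regions they bound. Inside its three regions, the NLS analysis of [7] gives finer information, namely phases and error terms.
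- At first order, the mKdV and NLS rogue waves differ by a rotation and a compression [2]. At high order, Theorem 5 shows a further difference: the mKdV wave has a zone of persistent finite-gap oscillations.

Our method gives no rate of convergence and no numerical value of $h_0$. Above $h_0$, the constants in (10) are determined by (S1)–(S3) and (7), but we have no elementary formula for them. The sizes of the triangular and ring patterns are not treated here.

## Appendix A: Proof of Lemma 3

The bound is that of [12,13], and the critical point argument follows the idea of [13]. We include a proof because we must allow multiple zeros and may use only the $x$- and $t$-flows.

The case $k=0$ is trivial. Otherwise write
$$L=\begin{pmatrix}f&i\eta\\-i\eta^*&-f\end{pmatrix},\qquad \eta=q\lambda^{k-1}+\cdots,\qquad f^2+\eta\eta^*=R,$$
where $\eta^*(\lambda)=\overline{\eta(\bar\lambda)}$. For $k=1$ this gives $|q|=\operatorname{Im}E_1$.

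In general, rotate the phase so that $q\ge0$, and put $\eta_1=(\eta+\eta^*)/2$. The function $(f+i\eta_1)/\prod(\lambda-\bar E_j)$ has modulus at most one on $\mathbb R$, hence also in the upper half-plane. At $\lambda=ir$ its real part is $1+(q-H)/r+O(r^{-2})$. Thus $q\le H$.

Now let $k\ge2$ and let $R$ have simple zeros. Put $L_j=[\lambda^{j-k}L]_+$, and let $Y_j$ be the vector field $\dot L=-i[L_j,L]$ on $\mathcal I_R$. Then $Y_k=0$, and $Y_0$ is the phase rotation, which commutes with every $Y_j$. Expand
$$\lambda^k/\sqrt R=1+\gamma_1/\lambda+\gamma_2/\lambda^2+\cdots,\qquad \gamma_1=\sum\operatorname{Re}E_j .$$
The $x$-flow is $Y_1+\gamma_1Y_0$. For $k=3$, the $t$-flow is $4(\gamma_1Y_2+\gamma_2Y_1+\gamma_3Y_0)$.

Enlarge the given invariant set by phase rotations, which does not change the values of $|q|$. If $z$ is regular, the product formula for flows shows that the enlarged set is invariant under every linear combination of $Y_0,\dots,Y_{k-1}$. For real $\mu$ these include
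$$Y^\mu=\sum_{j<k}\mu^{k-1-j}Y_j:\qquad \dot L(\lambda)=\frac{i[L(\mu),L(\lambda)]}{\lambda-\mu}.$$
Direct calculation gives
$$Y^\mu q=-2i\eta(\mu),\qquad Y^{\mu_2}Y^{\mu_1}q=4\,\frac{f(\mu_2)\eta(\mu_1)-\eta(\mu_2)f(\mu_1)}{\mu_1-\mu_2}.$$

Consider a maximum of $\operatorname{Re}q$ on the enlarged set. The first formula shows that $\eta$ has real coefficients. Then $R=f^2+\eta^2$, and $f,\eta$ are coprime because $R$ has simple zeros. The second formula shows that their Bezoutian is semidefinite. By coprimality it is definite.

Hermite's theorem states that a definite Bezoutian forces all zeros of $f+i\eta$ to lie on one side of the real axis. So $f+i\eta$ equals $\prod(\lambda-E_j)$ or $\prod(\lambda-\bar E_j)$. Comparing coefficients gives $|q|=H$.

Finally, apply the same calculation on all of $\mathcal I_R$, at a point where $q=H$. The Hessian of $\operatorname{Re}q$ is negative definite on the span of $Y_0$ and $Y_1$. Hence $|q|$ has a strict local maximum along the $x$-flow. $\square$

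## Appendix B: Proof of Lemma 4

**Step 1: variation of $p$.** For $\delta=(\delta_1,\delta_2)$ put $\vartheta_\delta=\delta_1\lambda+4\delta_2\lambda^3$. We have $M_x=U'+[U,M]$ and $M_t=V'+[V,M]$. With $S_n=i\kappa^2M/m$, the derivative of $-\det S_n=\frac12\operatorname{tr}S_n^2$ with respect to $(x,t)/m$ in the direction $\delta$ is therefore
$$\kappa^2\operatorname{tr}\big(S_n[\vartheta_\delta\Pi]_+'\big).$$
By Theorem 1(b) this is locally bounded, so $p$ is locally Lipschitz in $z$. By (8), its limits at $z$ have the form
$$2\kappa^2CF,\qquad F=\tfrac12\operatorname{tr}\big(L[\vartheta_\delta L/\sqrt R]_+'\big).\tag{12}$$
The polynomial $F$ is real, and $\operatorname{tr}\Pi\Pi'=0$ gives $F/\sqrt R=\vartheta_\delta'+O(\lambda^{-2})$.

These two properties of $F$ are preserved by averaging. Integrating along segments, we find that every limit $\dot p$ of $(p_{z+\varepsilon\tilde\delta}-p_z)/\varepsilon$, as $\varepsilon\downarrow0$ and $\tilde\delta\to\delta$, satisfies
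$$\dot p=2\kappa^2CF,\qquad \dot y=F/\sqrt R=\vartheta_\delta'+O(\lambda^{-2})\tag{13}$$
for some real polynomial $F$.

**Step 2: multiple zeros of $R$ split.** Let $E$ be a multiple zero of $R$ in the upper half-plane. It is the only one, since $k\le3$. Write $R=R_1(\lambda-E)^2(\lambda-\bar E)^2$. Either $R_1=1$, or $R_1=(\lambda-A)^2+B^2$ with $A\ne0$ by (9).

Suppose, for a contradiction, that $p_{z'}$ has a multiple zero near $E$ for every $z'$ near $z$. We first show that $\dot p(E)=0$.

If $E$ is double, the nearby multiple zero is a simple zero of $p_{z'}'$. It moves by $O(|z'-z|)$, so $p_{z'}(E)=O(|z'-z|^2)$.

If $E$ is triple, write the corresponding factor of $p_{z'}$ as $(\lambda-e)^3+\alpha(\lambda-e)+\beta$. Its coefficients are Lipschitz in $z'$, and $4\alpha^3+27\beta^2=0$. Thus $\beta=O(|z'-z|^{3/2})$, and again $\dot p(E)=0$.

Since $\kappa^2C$ does not vanish at $E$, the polynomial $F$ is divisible by $(\lambda-E)(\lambda-\bar E)$. Now (13) determines $F$ uniquely, and $\dot y=\dot g'$, where
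$$\dot g=\begin{cases}\vartheta_\delta,&R_1=1,\\ \sqrt{R_1}\,(\delta_1+\omega_1\delta_2),&R_1\ne1,\end{cases}\qquad \omega_1=4\lambda^2+4A\lambda+4A^2-2B^2 .\tag{14}$$

*The triple case.* Here $E=A+iB$. Comparing the coefficients of $\lambda-E$ in (13) and using (14), we obtain
$$\dot\alpha=K\big(\delta_1+\omega_1(E)\delta_2\big)$$
with a constant $K\neq0$. Since $\operatorname{Im}\omega_1(E)=12AB\ne0$, the map $z'\mapsto\alpha$ has an invertible differential at $z$. Its winding number on a small circle about $z$ is $\pm1$. Then $\alpha^3$ has odd winding number, which contradicts $4\alpha^3=-27\beta^2$.

*The double case.* Near $E$ we have $u=|\operatorname{Im}g|$, where $g=\int_\xi^\lambda y\,d\lambda$ has a nondegenerate critical point at $E$ and $\operatorname{Im}g(E)=0$. So $\{u>0\}$ has four sectors at $E$. Each lies in $D$ or is disjoint from $D$, and at least one lies in $D$.

The two neighbours of that sector are not in $D$, because $-|\operatorname{Im}g|$ is not subharmonic across a common edge. The opposite sector is not in $D$ either. Otherwise a Jordan curve in $D\cup\{E\}$ would enclose points where $w_1+w_2>0$, contrary to the maximum principle. Choose points $\lambda_1\in D$ and $\lambda_2\notin D$ in these two opposite sectors. The numbers $\operatorname{Im}g(\lambda_1)$ and $\operatorname{Im}g(\lambda_2)$ have the same sign.

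For $z'$ near $z$, the function $g_{z'}$ is holomorphic near $E$ by our assumption. The critical value of $\operatorname{Im}g_{z'}$ has derivative $\operatorname{Im}\dot g(E)$ at $z$, with $\dot g$ given by (14) up to the choice of branch.

This linear form in $\delta$ is nonzero. That is clear if $R_1=1$. Otherwise its vanishing would require $\sqrt{R_1(E)}$ and $\omega_1(E)$ to be real. The first condition gives $\operatorname{Re}E=A$, and then $\operatorname{Im}\omega_1(E)=12A\operatorname{Im}E\ne0$.

We can therefore choose $z'$ arbitrarily near $z$ so that the critical value has the sign of $\operatorname{Im}g(\lambda_1)$. Then $\lambda_1$ and $\lambda_2$ are joined through the saddle by a path on which $u_{z'}>0$. The same $w_j$ must be positive at both ends. This contradicts the continuity of the $w_j$ in $z$.

Hence there are points $z'\to z$ at which the $k$ zeros of $p_{z'}$ near $E_1,\dots,E_k$ are simple. By (8) they are zeros of $R_{z'}$. As $k\ge2$ and $k(z')\le3$, all zeros of $R_{z'}$ are simple, and $\liminf H(z')\ge H(z)$.

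**Step 3: the condition $\gamma_1\neq0$ is dense.** The set where $k=3$ and $R$ has simple zeros is open, and $H$ is continuous on it. It remains to show that $\gamma_1$ cannot vanish on an open subset of it.

Suppose that it does. There $\tau\ne0$, and (6) and (8) give $C=12\tau(\lambda+a)$. For $\delta=(-4\gamma_2,1)$ we have $[\vartheta_\delta L/\sqrt R]_+=4L+4\gamma_3\sigma_3$. So (12) gives $F=2R'$ for every $L\in\mathcal I_R$.

Since $\gamma_2$ is continuous, the equation $d\chi/d\tau=-4\gamma_2$ has a local solution. Integrating (12) along it gives $dp/d\tau=4\kappa^2CR'$, that is,
$$3\tau\frac{dR}{d\tau}+6R=\frac{\kappa^2}{\lambda+a}R' .$$
The span of the polynomials $R$ along this curve is thus invariant under $P\mapsto\kappa^2P'/(\lambda+a)$. This operator multiplies the coefficient of $\lambda^6$ by $6$, so $6$ is one of its eigenvalues. Hence some nonzero polynomial satisfies $P'/P=6(\lambda+a)/\kappa^2$. The residue of the right side at $\lambda_0$ is $3-3ia/(2c)$, which is not an integer because $a\ne0$. This contradiction, together with Step 2, proves the lemma. $\square$
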